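\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\M}{{\mathcal M}_N}
\newcommand{\PL}{{\mathcal P}_L}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sT}{{\mathsf T}}

\begin{document}

\title[Sharp atomic decomposition]{Sharp atomic decomposition of weighted local Hardy spaces with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines all parameters for which a weighted local Hardy space with variable exponent coincides with its atomic counterpart. The answer covers every local $A_\infty$ weight and every log-H\"older exponent, and it includes the exact number of vanishing moments. For atoms normalized by a Muckenhoupt weight, the same problem is solved for every ball quasi-Banach function space, with no assumption on maximal operators. As an application, we sharpen and correct a theorem of Izuki, Nogayama, Noi and Sawano.
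\end{abstract}

\maketitle

\section{Introduction}

Motivated by Izuki, Nogayama, Noi and Sawano \cite{INNS}, we find necessary and sufficient conditions for the atomic decomposition of the space $h^{p(\cdot)}(w)$.

We first fix the setting. Cubes are half-open and parallel to the axes. We write $\ell(Q)$ for the sidelength of $Q$ and $\kappa Q$ for its concentric dilate. A weight is a locally integrable function $w$ which is positive almost everywhere. Put
\[
m_Q(f)\equiv\frac1{|Q|}\int_Qf(x)\,{\rm d}x,\qquad
m^{(q)}_{Q,w}(f)\equiv w(Q)^{-\frac1q}\|\chi_Qf\|_{L^q(w)} .
\]
For $1\le q<\infty$, Rychkov's class $A^{\rm loc}_q$ \cite{Ry} consists of the weights such that $m_Q(|f|)\lesssim m^{(q)}_{Q,w}(f)$ for all $f$ and all $Q$ with $\ell(Q)\le1$. The union of these classes is $A^{\rm loc}_\infty$, and $q_w\equiv\inf\{q:w\in A^{\rm loc}_q\}$.

Throughout the paper $w\in A^{\rm loc}_\infty$, and $L,N$ are integers with $0\le L\le N$. The exponent $p(\cdot)$ always belongs to ${\mathcal P}_0\cap{\rm LH}_0\cap{\rm LH}_\infty$. This means that its infimum $p_-$ and supremum $p_+$ lie in $(0,\infty)$ and that, for some constant $p_\infty$,
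\[
|p(x)-p(y)|\lesssim\frac1{\log(e+|x-y|^{-1})},\qquad
|p(x)-p_\infty|\lesssim\frac1{\log(e+|x|)} .
\]
We set $\rho(f)\equiv\int|f(x)|^{p(x)}w(x)\,{\rm d}x$ and $\|f\|_{L^{p(\cdot)}(w)}\equiv\inf\{\lambda>0:\rho(f/\lambda)\le1\}$.

The space $L^{p(\cdot)}(w)$ is a \emph{ball quasi-Banach function space} \cite{SHYY}. That is, it is a quasi-Banach lattice $X$ of measurable functions which contains $\chi_Q$ for every cube $Q$ and has the Fatou property: $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$.

For $f\in{\mathcal D}'(\R^n)$ let
\[
\M f(x)\equiv\sup\{|\varphi_t*f(z)|:|z-x|<t<1\},\qquad\varphi_t\equiv t^{-n}\varphi(t^{-1}\cdot),
\]
where $\varphi$ runs over the smooth functions with $|\partial^\alpha\varphi|\le\chi_{\{|y|<2^{3n+30}\}}$ for $|\alpha|\le N+1$. This is the grand maximal function of \cite{INNS}; the requirement $\int\varphi\ne0$ made there does not affect the supremum. Let $\PL$ be the space of polynomials of degree at most $L$.

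\begin{definition}
Let $X$ be a ball quasi-Banach function space, $0<q\le\infty$ and $0<v<\infty$.
\begin{enumerate}
\item The space $h_X$ consists of all $f\in{\mathcal D}'(\R^n)$ with $\|f\|_{h_X}\equiv\|\M f\|_X<\infty$.
\item An \emph{atom} on a cube $Q$ with $\ell(Q)\le1$ is an integrable function $a$ which vanishes off $Q$, satisfies $m^{(q)}_{Q,w}(a)\le1$, and satisfies $a\perp\PL$ if $\ell(Q)<1$.
\item The space $h_X^{q,L;v}(w)$ is given by the quasi-norm
\[
\inf\Big\|\Big(\sum_j\lambda_j^v\chi_{Q_j}\Big)^{\frac1v}\Big\|_X .
\]
The infimum is taken over all expressions $f=\sum_j\lambda_ja_j$ in ${\mathcal D}'(\R^n)$, where $\lambda_j\ge0$ and $a_j$ is an atom on $Q_j$.
\end{enumerate}
For $X=L^{p(\cdot)}(w)$ we write $h^{p(\cdot)}(w)$ and $h^{p(\cdot),q,L;v}(w)$.
\end{definition}

If $w\in L^1(\R^n)$, then \cite{INNS} also allows one ``single atom''. This makes no difference to our results; see Remark \ref{rem:single}. The symbol $\cong$ means equality with equivalent quasi-norms. Theorem 1.5 of \cite{INNS} asserts that $h^{p(\cdot),q,L;v}(w)\cong h^{p(\cdot)}(w)$ if $N$ is large and
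\begin{equation}\label{eq:old}
v\le1,\qquad v<p_-,\qquad L\ge\Big[n\Big(\frac{q_w}v-1\Big)\Big],\qquad q>\max(q_w,p_+).
\end{equation}
We will see that none of the last three conditions is necessary. Moreover, \eqref{eq:old} is not sufficient when $w$ grows exponentially (Example \ref{ex:exp}). The exact answer involves two other indices.

Let $\D$ be the set of dyadic cubes of sidelength at most $1$. For $R\in\D$, $k\ge0$ and odd $\kappa$, let $\D_k(\kappa R)$ be the set of dyadic cubes in $\kappa R$ of sidelength $2^{-k}\ell(R)$. Let ${\mathcal B}(R)$ be the set of smooth $\varphi$ with $|\partial^\alpha\varphi|\le\ell(R)^{-n-|\alpha|}\chi_{3R}$ for $|\alpha|\le N+1$.

\begin{definition}
Let $X=L^{p(\cdot)}(w)$. Let $\Gamma_k\in(0,\infty]$ be the least constant such that
\[
\frac{\|\chi_R\|_X}{|R|}\int f(x)\,{\rm d}x\le\Gamma_k\|f\|_X
\]
for all $R\in\D$ and all $f=\sum_{Q\in\D_k(3R)}\lambda_Q\chi_Q\ge0$. With $\inf\emptyset=\infty$, define
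\begin{align*}
\gamma_{p(\cdot),w}&\equiv\inf\{s\ge0:\Gamma_k\lesssim2^{ks}\text{ for }k\ge0\},\\
\beta_{p(\cdot),w}&\equiv\inf\Big\{t>0:\frac{\|\chi_E\|_X}{\|\chi_Q\|_X}\lesssim\Big(\frac{w(E)}{w(Q)}\Big)^{\frac1t}\text{ for }E\subset Q\in\D\Big\}.
\end{align*}
\end{definition}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $X=L^{p(\cdot)}(w)$, $0<q\le\infty$ and $0<v<\infty$. Then $h^{p(\cdot),q,L;v}(w)\cong h^{p(\cdot)}(w)$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] $v\le1$.
\item[(ii)] $L+1>\gamma_{p(\cdot),w}$.
\item[(iii)] Either $q=\infty$, or else $1\le q<\infty$, $q>\beta_{p(\cdot),w}$ and, for some $\varepsilon>0$,
\begin{equation}\label{eq:A}
w(Q)^{\frac1q}\inf_P\big\|(\varphi-P)w^{-\frac1q}\big\|_{L^{q'}(Q)}
\lesssim\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{\varepsilon}\frac{\|\chi_Q\|_X}{\|\chi_R\|_X}
\end{equation}
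for all cubes $Q$, all $R\in\D$ with $\ell(R)\le\ell(Q)\le1$, and all $\varphi\in{\mathcal B}(R)$. Here $P$ runs over $\PL$ if $\ell(Q)<1$, and $P=0$ if $\ell(Q)=1$.
\end{enumerate}
If $w\in A^{\rm loc}_q$, then \eqref{eq:A} follows from the other conditions.
\end{theorem}

Condition \eqref{eq:A} is a Muckenhoupt condition modulo polynomials. It cannot be replaced by $w\in A_q^{\rm loc}$, since the decomposition can hold with $q<q_w$ (Example \ref{ex:below}).

The indices are easy to estimate when $p(\cdot)$ and $w$ are compatible at infinity. Write $p_+(Q)$ and $p_-(Q)$ for the supremum and infimum of $p(\cdot)$ on $Q$.

\begin{corollary}\label{cor}
Assume that
\begin{equation}\label{eq:C}
\sup_{\ell(Q)=3}\,(p_+(Q)-p_-(Q))\,|\log w(Q)|<\infty .
\end{equation}
Then $\beta_{p(\cdot),w}=p_+$ and $\gamma_{p(\cdot),w}\le n(q_w/p_--1)_+$. In particular, if $1\le q\le\infty$ and $w\in A^{\rm loc}_q$, then
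\[
h^{p(\cdot),q,L;v}(w)\cong h^{p(\cdot)}(w)
\iff v\le1,\quad q>p_+,\quad L\ge[\gamma_{p(\cdot),w}].
\]
\end{corollary}

Condition \eqref{eq:C} holds if $p(\cdot)$ is constant. By doubling, it also holds if $w\in A_\infty$, or if $|p(x)-p_\infty|\lesssim(1+|x|)^{-1}$.

Much of the argument applies to an arbitrary $X$. For a non-negative sequence $\lambda=\{\lambda_Q\}_{Q\in\D}$ put
\[
\|\lambda\|_*\equiv\Big\|\sup_{Q\in\D}\lambda_Q\chi_Q\Big\|_X,\qquad
(\sA_k\lambda)_R\equiv2^{-kn}\sum_{Q\in\D_k(3R)}\lambda_Q .
\]
Norms of operators on sequences refer to $\|\cdot\|_*$. We say that $E$ is \emph{$t$-thin} in $\Omega$ if, up to a null set, $E$ is covered by cubes $S\in\D$ with $S\subset\Omega$ and $w(E\cap S)\le tw(S)$. By passing to the maximal cubes, we may take them disjoint.

\begin{definition}
For $t>0$, let $c(t)\le1$ be the least constant such that
\[
\Big\|\sup_{m\in{\mathbb Z}}2^m\chi_{E_m}\Big\|_X\le c(t)\Big\|\sup_{m\in{\mathbb Z}}2^m\chi_{\Omega_m}\Big\|_X
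\]
whenever each $E_m$ is $t$-thin in $\Omega_m$. Define
\[
\gamma(X)\equiv\inf\{s\ge0:\|\sA_k\|\lesssim2^{ks}\text{ for }k\ge0\},\quad
\beta(X,w)\equiv\inf\{u>0:c(t)\lesssim t^{\frac1u}\}.
\]
\end{definition}

\begin{theorem}\label{thm:X}
Let $X$ be any ball quasi-Banach function space. Let $1<q\le\infty$, $w\in A^{\rm loc}_q$ and $0<v<\infty$. Then $h_X^{q,L;v}(w)\cong h_X$ if and only if $v\le1$, $L+1>\gamma(X)$, and either $q=\infty$ or $q>\beta(X,w)$.
\end{theorem}

Let us compare these theorems with earlier work. Atomic decompositions of weighted local Hardy spaces go back to Bui \cite{Bui} and Tang \cite{Tang}. For constant exponents, Str\"omberg and Torchinsky \cite{StTo} already used $v=1$ and took the doubling order of the weight into account. Variable exponents were treated by Nakai and Sawano \cite{NaSa}. Global weights were added by Ho \cite{Ho} and by Jia and Yan \cite{JY}, and matrix weights by Chen, Yang, Yuan and Zeng \cite{CYYZ}. The results closest to Theorem \ref{thm:X} are due to Sawano, Ho, Yang and Yang \cite{SHYY}, Wang, Yang and Yang \cite{WYY}, and Chen and Tan \cite{CT}. They concern $w=1$. They assume a Fefferman--Stein vector-valued inequality and a maximal inequality on an associate space; see \cite{SIN} for the relation between such assumptions. To our knowledge, all these decomposition theorems give sufficient conditions only.

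Our indices are modelled on Boyd's \cite{Boyd}. We obtain strict inequalities from submultiplicativity, as in the work of Lerner and P\'erez \cite{LP}. The proofs use no result of \cite{INNS}.

Section \ref{s2} prepares the tools. Theorems \ref{thm:X} and \ref{thm:main} are proved in Sections \ref{s3} and \ref{s4}, respectively. Section \ref{s5} contains the examples.

\section{Preliminaries}\label{s2}

Section \ref{s21} puts atoms and maximal functions into dyadic form. Section \ref{s22} deals with the indices, and Section \ref{s23} with variable exponents. From now on we abbreviate $\|\cdot\|_X$ to $\|\cdot\|$ and put $s\equiv L+1$.

\subsection{Blocks and maximal functions}\label{s21}

We use the following standard facts on $A^{\rm loc}_\infty$; see \cite{Ry,Tang}. The bound $1$ on $\ell(Q)$ in the definition of $A^{\rm loc}_q$ can be replaced by any constant. For cubes of bounded size we have $w(2Q)\lesssim w(Q)$, and $w(E)/w(Q)\lesssim(|E|/|Q|)^\delta$ for $E\subset Q$ with some $\delta>0$. By Vitali's covering lemma, for $q<\infty$,
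\begin{equation}\label{eq:weak}
w\Big(\Big\{\sup_{R\in\D}m^{(q)}_{3R,w}(f)\chi_R>\lambda\Big\}\Big)\lesssim\lambda^{-q}\|f\|_{L^q(w)}^q .
\end{equation}
Fix $D>1$ such that $w(R)\le Dw(Q)$ for all $R\in\D$ and $Q\in\D_1(R)$.

A \emph{block} for $S\in\D$ is an integrable function $b$ which vanishes off $3S$, satisfies $m^{(q)}_{3S,w}(b)\le1$, and satisfies $b\perp\PL$ if $\ell(S)\le\frac14$. For $\ell(Q)\le1$, let $\tilde Q\in\D$ be the cube which contains the center of $Q$ and satisfies $\ell(Q)\le\ell(\tilde Q)<2\ell(Q)$. Then $Q\subset2\tilde Q$ and $3\tilde Q\subset9Q$, and an atom on $Q$ is a block for $\tilde Q$. Conversely, a block for $S$ is a sum of at most $3^n$ bounded multiples of atoms on cubes contained in $3S$.

Put $\nn_R(f)\equiv\sup\{|\langle f,\varphi\rangle|:\varphi\in{\mathcal B}(R)\}$. For some $\kappa=\kappa(n)$,
\begin{equation}\label{eq:MN}
\sup_{R\in\D}\nn_R(f)\chi_{9R}\lesssim\M f\lesssim\sup_{R\in\D}\nn_R(f)\chi_{\kappa R}.
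\end{equation}
The first inequality follows by taking $t=\ell(R)/2$. The second follows by splitting $\varphi_t(z-\cdot)$ with a smooth partition of unity at a dyadic scale comparable to $t$.

For a large integer $K$, let ${\mathfrak M}g(x)\equiv\sup_{t>0}\sup_{\Phi\in{\mathcal F}}|\Phi_t*g(x)|$, where ${\mathcal F}$ is the set of Schwartz functions with $(1+|x|)^K|\partial^\alpha\Phi(x)|\le1$ for $|\alpha|\le K$. We need the classical atomic decomposition, for smooth functions only.

\begin{lemma}[{\cite[Chapter III, \S\S2.1, 2.3]{Stein}, \cite[Chapter 3]{FS}}]\label{lem:CZ}
Let $g\in C^\infty_{\rm c}(\R^n)$ and $m_0\in{\mathbb Z}$. Then $g=G+\sum_{m\ge m_0}\sum_iA_{m,i}$ almost everywhere, where, for suitable cubes $Q_{m,i}$,
\[
|G|\lesssim2^{m_0},\quad A_{m,i}\perp\PL,\quad|A_{m,i}|\lesssim2^m\chi_{Q_{m,i}},\quad
\sum_i\chi_{9Q_{m,i}}\lesssim\chi_{\{{\mathfrak M}g>2^m\}} .
\]
The constants depend only on $n$, $L$ and $K$.
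\end{lemma}

Here $G$ is the good part of the Calder\'on--Zygmund decomposition at height $2^{m_0}$. The factor $9$ is obtained by taking the Whitney cubes small compared with their distance to the complement.

\subsection{The two indices}\label{s22}

By the Aoki--Rolewicz theorem and the Fatou property, there is $r\in(0,1]$ with
\begin{equation}\label{eq:AR}
\Big\|\sum_j|f_j|\Big\|^r\lesssim\sum_j\|f_j\|^r .
\end{equation}
For $X=L^{p(\cdot)}(w)$ we take $r=\min(1,p_-)$.

Suppose that $\gamma(X)<\infty$. Iterating $\sA_0$ and $\sA_1$, we obtain, for each fixed $\kappa$,
\begin{equation}\label{eq:dil}
\Big\|\sup_R\lambda_R\chi_{\kappa R}\Big\|\lesssim\|\lambda\|_*,\qquad
\|\chi_R\|\le C_0^k\|\chi_Q\|\quad(Q\in\D_k(R)).
\end{equation}
In particular $\|\chi_Q\|\sim\|\chi_{\tilde Q}\|$. Define $\sT\equiv\sum_{k\ge0}2^{-ks}\sA_k$, that is,
\[
(\sT\lambda)_R=\sum_{Q\subset3R,\ \ell(Q)\le\ell(R)}\lambda_Q\Big(\frac{\ell(Q)}{\ell(R)}\Big)^{n+s}.
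\]

\begin{lemma}\label{lem:T}
The operator $\sT$ is bounded if and only if $\gamma(X)<s$.
\end{lemma}

\begin{proof}
Sufficiency follows from \eqref{eq:AR}. Let $\sT$ be bounded, and put $(\sB\lambda)_R\equiv2^{-n}\sum_{Q\in\D_1(R)}\lambda_Q$. Then $\sA_0\le\sT$ and $\sB^k\le\sA_k=\sA_0\sB^k$. Hence
\[
(k+1)2^{-ks}\sB^k\le\Big(\sum_{j\ge0}2^{-js}\sB^j\Big)^2\le\sT^2 .
\]
Thus $\|\sB^{k_0}\|\le2^{k_0s'}$ for some $k_0\ge1$ and $s'\in(0,s)$. By submultiplicativity, $\|\sA_k\|\lesssim2^{ks'}$.
\end{proof}

\begin{lemma}\label{lem:beta}
Let $0<q<\infty$.
\begin{enumerate}
\item If $\liminf_{t\downarrow0}t^{-1/q}c(t)=0$, then $\beta(X,w)<q$.
\item Let $\gamma(X)<\infty$, $\beta(X,w)<q$ and $S\in\D$. If $Z$ vanishes off $5S$ and $w(\{|Z|>\lambda\})\lesssim\lambda^{-q}w(S)$ for $\lambda\ge1$, then $\|Z\|\lesssim\|\chi_S\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0<t,u<1$, and let $E$ be $(tu/D)$-thin in $\Omega$, with disjoint covering cubes $S$. In each $S$ take the maximal dyadic cubes $P$ with $w(E\cap P)>(u/D)w(P)$. They are proper subcubes of $S$, so $w(E\cap P)\le uw(P)$. Let $E'$ be the union of all these $P$. Then $E$ is $u$-thin in $E'$ by the differentiation theorem, and $E'$ is $t$-thin in $\Omega$. Hence $c(tu/D)\le c(t)c(u)$. Choose $t_0<1$ with $c(t_0)<(t_0/D)^{1/q}$. By induction $c(D(t_0/D)^i)\le c(t_0)^i$, which gives (1).

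(2) The set $\{|Z|>2^i\}$ is $C2^{-iq}$-thin in $5S$, and $|Z|\le\chi_{5S}+\sum_{i\ge0}2^i\chi_{\{|Z|>2^i\}}$. Now use \eqref{eq:AR} and \eqref{eq:dil}.
\end{proof}

\subsection{Weighted variable Lebesgue spaces}\label{s23}

Here $X=L^{p(\cdot)}(w)$. If $g$ vanishes off a cube $Q$, then $\rho(g)$ lies between $\|g\|^{p_-(Q)}$ and $\|g\|^{p_+(Q)}$. By normalizing $H$, we deduce that
\begin{equation}\label{eq:lower}
\sum_i|g_i|^{p(\cdot)}\lesssim H^{p(\cdot)}\quad\Longrightarrow\quad\sum_i\|g_i\|^{p_+}\lesssim\|H\|^{p_+}.
\end{equation}
The next lemma is a variant of the localization results in \cite[Section 7.3]{DHHR}. Its proof uses no property of the weight.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item For $S\in\D$ let $g_S,h_S\ge0$ vanish off $7S$, and let $\|g_S\|\lesssim\|h_S\|$. If $\sum_Sh_S^{p(\cdot)}\lesssim H^{p(\cdot)}$, then $\|\sup_Sg_S\|\lesssim\|H\|$.
\item For $m\in{\mathbb Z}$ let $\cS_m\subset\D$ be a disjoint family. For $S\in\cS_m$ let $E_{m,S}\subset5S$ satisfy $\|\chi_{E_{m,S}}\|\le\theta\|\chi_S\|$. Then
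\[
\Big\|\sup_{m,\,S\in\cS_m}2^m\chi_{E_{m,S}}\Big\|\lesssim\theta\Big\|\sup_{m,\,S\in\cS_m}2^m\chi_S\Big\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By scaling, assume that $\|g_S\|\le\|h_S\|$ and $\sum_S\rho(h_S)\le1$. Let $x_S$ be the center of $S$ and $\tau_S\equiv\ell(S)/(e+|x_S|)$. The two log-H\"older conditions give $p_+(7S)-p_-(7S)\lesssim1/\log(1/\tau_S)$. We distinguish whether or not $\|h_S\|\le\tau_S^{(n+1)/p_-}$, and obtain
\[
\rho(g_S)\le\|h_S\|^{p_-(7S)}\lesssim\tau_S^{n+1}+\|h_S\|^{p_+(7S)}\le\tau_S^{n+1}+\rho(h_S).
\]
Since $\sum_{S\in\D}\tau_S^{n+1}<\infty$, we have $\rho(\sup_Sg_S)\lesssim1$.

(2) By the Fatou property we may assume that there are finitely many pairs $(m,S)$. Put $g_S\equiv\max_m2^m\chi_{E_{m,S}}$ and $h_S\equiv\theta\max_m2^m\chi_S$, where $m$ runs over the indices with $S\in\cS_m$. Then $\|g_S\|\lesssim\|h_S\|$ by \eqref{eq:AR}. At each point the non-zero numbers $h_S(x)/\theta$ are distinct powers of $2$. So (1) applies with $H=\sup_Sh_S$.
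\end{proof}

For a function $g$ on $[0,1)^n$, let $g^Q$ be its copy on $Q$, obtained by translation and dilation of the variable and extended by zero.

\begin{lemma}\label{lem:blow}
For almost every $x_0$ the following holds. If $g\ne0$ is bounded and $Q\ni x_0$ is small enough, depending on $g$ and $x_0$, then
\[
\|g^Q\|\sim\|g\|_{L^{p(x_0)}}\|\chi_Q\|,\qquad m^{(1)}_{Q,w}(g^Q)\sim\|g\|_{L^1},
\]
with constants depending only on $n$ and $p(\cdot)$. In particular, $\beta_{p(\cdot),w}\ge p_+$.
\end{lemma}

\begin{proof}
Let $x_0$ be a Lebesgue point of $w$ with $w(x_0)>0$. The second relation is then clear. Put $\lambda\equiv(|Q|w(x_0))^{1/p(x_0)}\|g\|_{L^{p(x_0)}}$. For small $Q$ we have $|\log\lambda|\le(2n/p_-)\log(1/\ell(Q))$, so $\lambda^{p(x)}\sim\lambda^{p(x_0)}$ on $Q$. Also $\rho(g^Q)/\lambda^{p(x_0)}\to1$ as $\ell(Q)\to0$. Hence $\|g^Q\|\sim\lambda$, and comparison with $g=1$ gives the first relation. For the last claim take $g$ to be the indicator of a set of small measure.
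\end{proof}

\section{Proof of Theorem \ref{thm:X}}\label{s3}

We first regroup sums of atoms. Then we prove the two inclusions and the necessity. Since the results are needed again in Section \ref{s4}, we assume $w\in A^{\rm loc}_q$ only where we say so.

\subsection{A norm estimate}

A finite disjoint family $\cS\subset\D$ is a \emph{Whitney family} if $\ell(S)\le8\ell(S')$ whenever $S,S'\in\cS$ and $5S\cap5S'\ne\emptyset$. In that case each $5S$ meets boundedly many $5S'$.

\begin{lemma}\label{lem:group}
Let $1\le q\le\infty$ and $\gamma(X)<\infty$. Let $f=\sum_j\lambda_ja_j$ be a finite sum of atoms with $\lambda_j>0$, and put $F\equiv\sum_j\lambda_j\chi_{Q_j}$. Then there are finitely many Whitney families $\cS_m$ and blocks $b_{m,S}$ for $S\in\cS_m$ such that
\[
f=\sum_m2^{m+1}\sum_{S\in\cS_m}b_{m,S},\qquad
\Big\|\sup_{m,\,S\in\cS_m}2^m\chi_{7S}\Big\|\lesssim\|F\| .
\]
\end{lemma}

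\begin{proof}
Put
\[
\sigma_j\equiv\sup_{y\in Q_j}\sum_{i:\,\ell(Q_i)\ge\ell(Q_j)}\lambda_i\chi_{Q_i}(y),\qquad\nu_P\equiv\inf_PF\quad(P\in\D).
\]
If $Q_i$ meets $Q_j$ and $\ell(Q_i)\ge\ell(Q_j)$, then $Q_i\cap3\tilde Q_j$ contains a cube of sidelength $\ell(\tilde Q_j)/2$, and hence a member of $\D_2(3\tilde Q_j)$. Therefore $\sigma_j\le4^n(\sA_2\nu)_{\tilde Q_j}$. By \eqref{eq:dil},
\begin{equation}\label{eq:sigma}
\Big\|\sup_j\sigma_j\chi_{7\tilde Q_j}\Big\|\lesssim\|\nu\|_*\le\|F\| .
\end{equation}
Let $J_m\equiv\{j:2^m<\sigma_j\le2^{m+1}\}$. By considering the smallest cube $Q_j$, $j\in J_m$, which contains a given point, we see that $\sum_{j\in J_m}\lambda_j\chi_{Q_j}\le2^{m+1}$.

Put $\Omega_m\equiv\bigcup_{j\in J_m}7\tilde Q_j$. Among the maximal cubes $S\in\D$ with $7S\subset\Omega_m$, let $\cS_m$ consist of those which contain some $\tilde Q_j$ with $j\in J_m$. If $5S\cap5S'\ne\emptyset$ and $\ell(S')\le\ell(S)/16$, then the parent $\hat S'$ of $S'$ satisfies $7\hat S'\subset7S$, which contradicts maximality. So $\cS_m$ is a Whitney family. The norm estimate follows from \eqref{eq:sigma}.

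Finally put $b_{m,S}\equiv2^{-m-1}\sum\lambda_ja_j$, summing over $j\in J_m$ with $\tilde Q_j\subset S$. The support and moment conditions are clear, and so is the size condition for $q=\infty$. For $q<\infty$, Jensen's inequality gives, with sums over the same $j$,
\[
\|b_{m,S}\|_{L^q(w)}^q\le2^{-m-1}\sum\lambda_j\|a_j\|^q_{L^q(w)}\le2^{-m-1}\sum\lambda_jw(Q_j)\le w(3S).\qedhere
\]
\end{proof}

\subsection{Proof of $h_X^{q,L;v}(w)\hookrightarrow h_X$}

For a block $b$ for $S$, put
\[
b^*\equiv\sup_{R\in\D,\ \ell(R)\le\ell(S)}\nn_R(b)\chi_R .
\]
Only cubes $R\subset5S$ contribute to this supremum.

\begin{proposition}\label{prop:syn}
Let $1\le q\le\infty$, $v\le1$ and $\gamma(X)<s$. Assume the following.
\begin{enumerate}
\item[(a)] Every block $b$ for $S$ satisfies $\nn_R(b)\lesssim1$ when $\ell(R)=\ell(S)$.
\item[(b)] There is $\eta>0$ such that, for all Whitney families $\cS_m$, all blocks $b_{m,S}$ for $S\in\cS_m$ and all $i\ge0$,
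\[
\Big\|\sup_{m,S}2^m\chi_{\{b_{m,S}^*>2^i\}}\Big\|\lesssim2^{-i(1+\eta)}\Big\|\sup_{m,S}2^m\chi_S\Big\| .
\]
\end{enumerate}
Then $h_X^{q,L;v}(w)\hookrightarrow h_X$. Both assumptions hold if $q=\infty$, or if $w\in A_q^{\rm loc}$ and $q>\beta(X,w)$.
\end{proposition}

\begin{proof}
It suffices to treat $v=1$. If $f_j\to f$ in ${\mathcal D}'(\R^n)$, then $\M f\le\liminf\M f_j$. So it suffices to treat a finite sum $f$, which we write as in Lemma \ref{lem:group}.

Let $b$ be a block for $S$ and let $\ell(R)>\ell(S)$. Then $\nn_R(b)=0$ unless $S\subset5R$. We claim that
\[
\nn_R(b)\lesssim(\ell(S)/\ell(R))^{n+s}.
\]
Let $\varphi\in{\mathcal B}(R)$. If $\ell(S)\le\frac14$, subtract from $\varphi$ its Taylor polynomial of degree $L$ at the center of $S$. Otherwise subtract nothing. Since $L\le N$, the derivatives of order $|\alpha|\le N+1$ of the resulting function are $O(\ell(R)^{-n-s}\ell(S)^{s-|\alpha|})$ on $7S$. A partition of unity at scale $\ell(S)$ and (a) prove the claim.

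Put $\mu_S\equiv\sum_{m:S\in\cS_m}2^m$. By the claim and the bounded overlap of $\{5S\}_{S\in\cS_m}$,
\begin{align*}
\sup_R\nn_R(f)\chi_R
&\lesssim\sup_R(\sA_0\sT\mu)_R\chi_R+\sum_m2^m\sum_{S\in\cS_m}b^*_{m,S}\\
&\lesssim\sup_R(\sA_0\sT\mu)_R\chi_R+\sup_{m,S}2^m\chi_{5S}
+\sum_{i\ge0}2^i\sup_{m,S}2^m\chi_{\{b^*_{m,S}>2^i\}} .
\end{align*}
By Lemmas \ref{lem:T} and \ref{lem:group}, (b) and \eqref{eq:AR}, the right-hand side has norm $\lesssim\|F\|$. Now \eqref{eq:MN} and \eqref{eq:dil} give $\|f\|_{h_X}\lesssim\|F\|$.

If $q=\infty$, then $b^*\lesssim\chi_{5S}$, which gives (a) and (b). If $q<\infty$ and $w\in A^{\rm loc}_q$, then $\nn_R(b)\lesssim m^{(q)}_{3R,w}(b)$. This gives (a). By \eqref{eq:weak} it also gives $w(\{b^*>2^i\})\lesssim2^{-iq}w(S)$. By the Whitney property and doubling, the cubes in $\D_0(5S)$, $S\in\cS_m$, show that $\bigcup_S\{b_{m,S}^*>2^i\}$ is $C2^{-iq}$-thin in $\bigcup_S5S$. So (b) follows from $q>\beta(X,w)$ and \eqref{eq:dil}.
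\end{proof}

\subsection{Proof of $h_X^{q,L;v}(w)\hookleftarrow h_X$}

\begin{proposition}\label{prop:dec}
If $v\le1$ and $\gamma(X)<s$, then $h_X\hookrightarrow h_X^{\infty,L;v}(w)\hookrightarrow h_X^{q,L;v}(w)$.
\end{proposition}

\begin{proof}
The second inclusion is trivial. In this proof blocks are taken with $q=\infty$. Let $f\in h_X$ and $F\equiv\M f$. Take a smooth partition of unity $\{\zeta_U\}$ consisting of translates of one function, indexed by the unit cubes $U\in\D$, with ${\rm supp}\,\zeta_U\subset2U$. Let $\phi\in C^\infty_{\rm c}(\R^n)$ have integral $1$. For small $\delta>0$ put $g\equiv\phi_\delta*(\zeta_Uf)$, which is supported in $3U$. If $K>n+N+2$, we claim that
\begin{equation}\label{eq:loc}
{\mathfrak M}g\lesssim F\ \text{ on }4U,\qquad{\mathfrak M}g\le C\nn_U(f)\ \text{ off }4U .
\end{equation}
Indeed, for $\Phi\in{\mathcal F}$ we have $\Phi_t*g(x)=C\langle f,\zeta_U\Psi_\tau(x-\cdot)\rangle$ with $\Psi\in{\mathcal F}$ and $\tau=\max(t,\delta)$. If $\tau\ge1$ or $x\notin4U$, this test function is a bounded multiple of an element of ${\mathcal B}(U)$. Otherwise split it smoothly into a piece where $|x-y|\lesssim\tau$ and pieces where $|x-y|\sim2^i\tau\lesssim1$. The $i$-th piece contributes $O(2^{-i}F(x))$. Together with \eqref{eq:MN}, this proves \eqref{eq:loc}.

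If $\nn_U(f)=0$, then $g=0$. Otherwise apply Lemma \ref{lem:CZ} with $2^{m_0-1}<C\nn_U(f)\le2^{m_0}$. Then $9Q_{m,i}\subset4U$, so $G$ vanishes off $5U$. Each $A_{m,i}$ is $C2^m$ times a block for $\tilde Q_{m,i}$. Each $G\chi_P$ with $P\in\D_0(5U)$ is $C2^{m_0}$ times a block for $P$. By \eqref{eq:MN} and \eqref{eq:loc},
\[
2^{m_0v}\chi_{7U}+\sum_{m\ge m_0}\sum_i2^{mv}\chi_{9Q_{m,i}}\lesssim F^v\chi_{7U}.
\]
Sum over $U$ and merge the pieces that belong to the same dyadic cube. Since $v\le1$, we obtain blocks $b_P^\delta$ and numbers $\lambda^\delta_P\ge0$ with
\[
\phi_\delta*f=\sum_{P\in\D}\lambda_P^\delta b_P^\delta,\qquad\sum_{P\in\D}(\lambda_P^\delta)^v\chi_{3P}\lesssim F^v .
\]
In particular $\lambda^\delta_P\lesssim\nu_P\equiv\operatorname*{ess\,inf}_PF$. Along a sequence $\delta\to0$ we have $\lambda_P^\delta\to\lambda_P$ and $b_P^\delta\to b_P$ in the weak-$*$ topology of $L^\infty$, for every $P$. The limits are blocks, and $\sum_P\lambda_P^v\chi_{3P}\lesssim F^v$.

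For a fixed test function $\varphi$ we have $|\langle b^\delta_P,\varphi\rangle|\le C_\varphi\ell(P)^{n+s}$. By Lemma \ref{lem:T}, $\sum_{P\subset U}\nu_P\ell(P)^{n+s}\le(\sT\nu)_U<\infty$ for each $U$. Dominated convergence gives $\langle f,\varphi\rangle=\sum_P\lambda_P\langle b_P,\varphi\rangle$, with absolute convergence. It remains to split each block into atoms.
\end{proof}

\subsection{Necessity in Theorem \ref{thm:X}}\label{s34}

Let $0<q\le\infty$. Assume that all finite sums of atoms satisfy
\begin{equation}\label{eq:S}
\Big\|\sum_j\lambda_ja_j\Big\|_{h_X}\lesssim\Big\|\Big(\sum_j\lambda_j^v\chi_{Q_j}\Big)^{\frac1v}\Big\| .
\end{equation}
Repeating one non-zero atom $J$ times gives $J\lesssim J^{1/v}$. Hence $v\le1$.

\begin{proposition}\label{prop:gamma}
Inequality \eqref{eq:S} implies $\gamma(X)<s$.
\end{proposition}

The use of Taylor's formula below is borrowed from the theory of Hardy--Sobolev spaces; compare \cite{Mi}.

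\begin{proof}
Fix $0\le\psi\in C^\infty_{\rm c}((0,1)^n)$ with integral $1$. For a finitely supported sequence $\mu\ge0$ put
\[
g\equiv\sum_Q\mu_Q\ell(Q)^s\psi^Q,\qquad F\equiv\sum_Q\mu_Q\chi_Q .
\]
We first show that
\begin{equation}\label{eq:pt}
(\sT\mu)_R\lesssim F(x)+\sum_{|\alpha|=s}\M(\partial^\alpha g)(x)\qquad(x\in R\in\D).
\end{equation}
Write $g=g_1+g_2$, where $g_1$ collects the cubes containing $x$. These cubes contribute at most $F(x)$ to $(\sT\mu)_R$, and $\|\partial^\alpha g_1\|_{L^\infty}\lesssim F(x)$ for $|\alpha|=s$. Since $g_2$ vanishes near $x$,
\[
g_2(x+y)=\sum_{|\alpha|=s}\frac s{\alpha!}y^\alpha\int_0^1(1-\theta)^{s-1}\partial^\alpha g_2(x+\theta y)\,{\rm d}\theta .
\]
Fix a smooth $\varphi$ with $\chi_{[-4,4]^n}\le\varphi\le\chi_{[-5,5]^n}$. Put $t=\ell(R)/2$ and $\varphi^{[\alpha]}(y)\equiv y^\alpha\varphi(y)$. Then
\begin{align*}
t^{-s}\int g_2(x+y)\varphi_t(y)\,{\rm d}y
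&=\sum_{|\alpha|=s}\frac s{\alpha!}\int_0^1(1-\theta)^{s-1}\int\partial^\alpha g_2(x+z)\varphi^{[\alpha]}_{\theta t}(z)\,{\rm d}z\,{\rm d}\theta\\
&\lesssim\sum_{|\alpha|=s}\M(\partial^\alpha g_2)(x).
\end{align*}
All terms of $g_2$ are non-negative. So, up to a constant, the left-hand side dominates the contribution of the remaining cubes to $(\sT\mu)_R$. This proves \eqref{eq:pt}. For $|\alpha|=s$ the function $\ell(Q)^s\partial^\alpha\psi^Q$ is a bounded multiple of an atom on $Q$. Hence \eqref{eq:S} and \eqref{eq:pt} give
\begin{equation}\label{eq:Tv}
\|\sT\mu\|_*\lesssim\Big\|\Big(\sum_Q\mu_Q^v\chi_Q\Big)^{\frac1v}\Big\| .
\end{equation}

Now let $\lambda\ge0$ be finitely supported. Let $\cS_m$ be the set of maximal cubes with $\lambda_Q>2^m$, and put $\mu_S\equiv\sum_{m:S\in\cS_m}2^m$. Then
\[
\Big(\sum_S\mu_S^v\chi_S\Big)^{\frac1v}\lesssim\sup_Q\lambda_Q\chi_Q,\qquad\lambda_Q\le\sum_{S\supset Q}\mu_S .
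\]
Insert the second inequality into $(\sT\lambda)_R$ and sum first over $Q$. Since $s\ge1$, we obtain
\[
(\sT\lambda)_R\lesssim(\sT\mu)_R+\sum_{\ell(S)>\ell(R),\ S\cap3R\ne\emptyset}\mu_S .
\]
Each $\cS_m$ has at most $3^n$ cubes in the last sum, so this sum is comparable to its largest term $\mu_S$. That term is at most $(\sT\mu)_{R'}$, where $R'\supset R$ and $\ell(R')=\ell(S)$. Thus $\|\sT\lambda\|_*\lesssim\|\sT\mu\|_*\lesssim\|\lambda\|_*$ by \eqref{eq:Tv}. The Fatou property and Lemma \ref{lem:T} finish the proof.
\end{proof}

Now let $1\le q<\infty$. By Proposition \ref{prop:gamma} we may use Lemma \ref{lem:group}. The families in that lemma satisfy $(\sum_{m,S}2^{mv}\chi_{3S})^{1/v}\lesssim\sup_{m,S}2^m\chi_{3S}$. So \eqref{eq:S} holds with $v=1$. We claim that
\begin{equation}\label{eq:R}
\Big\|\sum_jf_j\Big\|\lesssim\Big\|\sum_jm^{(q)}_{Q_j,w}(f_j)\chi_{Q_j}\Big\|
\end{equation}
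whenever $f_j\ge0$ vanishes off $Q_j\in\D$. It suffices to consider finitely many bounded $f_j$. By Lyapunov's convexity theorem there is a measurable $\omega:\R^n\to\{-1,1\}$ with $\omega f_j\perp\PL$ for all $j$. Since $\sum_jf_j\lesssim\M(\sum_j\omega f_j)$ almost everywhere, \eqref{eq:R} follows from \eqref{eq:S}.

Let $J\in{\mathbb N}$ and $t=2^{-J-1}$. Let $E\subset S\in\D$ satisfy $w(E)\le tw(S)$. For $1\le i\le J$ let ${\mathcal Q}_i$ be the set of maximal dyadic cubes $P\subset S$ with $w(E\cap P)>2^{-i}w(P)$, and let $O_i$ be their union. These cubes cover $E$ up to a null set, and
\begin{equation}\label{eq:Oi}
m^{(q)}_{P,w}(\chi_E)\le(D2^{-i})^{\frac1q}\quad(P\in{\mathcal Q}_i),\qquad w(O_i)\le2^itw(S).
\end{equation}
Put $G_{E,S}\equiv\sum_{i=1}^J2^{-i/q}\chi_{O_i}$. Since $G_{E,S}^q\lesssim\sum_i2^{-i}\chi_{O_i}$, we have
\begin{equation}\label{eq:GE}
m^{(q)}_{S,w}(G_{E,S})\lesssim(Jt)^{\frac1q},\qquad J\chi_E=\sum_{i=1}^J\sum_{P\in{\mathcal Q}_i}\chi_{E\cap P}.
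\end{equation}
Let $E_m$ be $t$-thin in $\Omega_m$, with a disjoint covering family $\cS_m$. Two applications of \eqref{eq:R} give
\[
J\Big\|\sum_m2^m\chi_{E_m}\Big\|\lesssim\Big\|\sum_m2^m\sum_{S\in\cS_m}G_{E_m\cap S,S}\Big\|\lesssim(Jt)^{\frac1q}\Big\|\sum_m2^m\chi_{\Omega_m}\Big\| .
\]
Thus $c(t)\lesssim J^{1/q-1}t^{1/q}$. If $q>1$, then Lemma \ref{lem:beta}(1) gives $\beta(X,w)<q$. Together with Propositions \ref{prop:syn}, \ref{prop:dec} and \ref{prop:gamma}, this proves Theorem \ref{thm:X}.

\section{Proof of Theorem \ref{thm:main}, including Corollary \ref{cor}}\label{s4}

In this section $X=L^{p(\cdot)}(w)$. We first identify the indices and rewrite \eqref{eq:A}. Necessity and sufficiency follow in Sections \ref{s42} and \ref{s43}.

\subsection{Some norm estimates}

\begin{proposition}\label{prop:ind}
We have $\gamma(X)=\gamma_{p(\cdot),w}$ and $\beta(X,w)=\beta_{p(\cdot),w}$.
\end{proposition}

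\begin{proof}
Testing on a single cube gives ``$\ge$'' in both cases. Lemma \ref{lem:G}(2) gives $\beta(X,w)\le\beta_{p(\cdot),w}$. It remains to prove that $\|\sA_k\|\lesssim(k+1)^{1/p_-}\Gamma_k$ when $\Gamma_0<\infty$. Note that in this case $\|\chi_{7R}\|\lesssim\|\chi_R\|$.

Let $\lambda$ be finitely supported and $\Lambda\equiv\sup_Q\lambda_Q\chi_Q$. For each $m$ consider the cubes $R$ with $2^m<(\sA_k\lambda)_R\le2^{m+1}$. By Vitali's selection there is a subfamily ${\mathcal R}_m$ such that the cubes $3R$, $R\in{\mathcal R}_m$, are disjoint and the cubes $7R$, $R\in{\mathcal R}_m$, cover the original family. For $R\in{\mathcal R}_m$ put
\[
f_R\equiv\sum_{Q\in\D_k(3R),\ \lambda_Q>3^{-n}2^{m-1}}\lambda_Q\chi_Q .
\]
Then $\int f_R\ge2^{m-1}|R|$, so $\|2^m\chi_{7R}\|\lesssim\Gamma_k\|f_R\|$. Also $f_R\le\min(\Lambda,2^{kn+m+1})$. Hence
\[
\sum_m\sum_{R\in{\mathcal R}_m}f_R^{p(\cdot)}\le\sum_{m:\,2^{m-1}<3^n\Lambda}\min(\Lambda,2^{kn+m+1})^{p(\cdot)}\lesssim(k+1)\Lambda^{p(\cdot)} .
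\]
Lemma \ref{lem:G}(1) gives the required bound.
\end{proof}

Let $1\le q<\infty$. The left-hand side of \eqref{eq:A} equals $\sup_a|\int a\varphi|$, where $a$ runs over the atoms on $Q$. One inequality is H\"older's. For the other, use the Hahn--Banach theorem to extend $a\mapsto\int a\varphi$ from the span of these atoms to $L^q(Q,w)$, and represent the extension as $a\mapsto\int ah$. Then $\varphi-h$ annihilates all bounded atoms on $Q$, so it agrees on $Q$ with an admissible $P$.

Therefore, if $\gamma(X)<\infty$, the relation between atoms and blocks and \eqref{eq:dil} show that \eqref{eq:A} is equivalent to
\begin{equation}\label{eq:Ab}
\nn_R(b)\lesssim\Big(\frac{\ell(R)}{\ell(S)}\Big)^\varepsilon\frac{\|\chi_S\|}{\|\chi_R\|}
\qquad(b\text{ a block for }S,\ \ell(R)\le\ell(S)).
\end{equation}

For $f\in L^1(\R^n)\cap L^q(w)$ and $Q\in\D$ put $u_Q(f)\equiv\nn_Q(f)+m^{(q)}_{3Q,w}(f)$.

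\begin{lemma}\label{lem:cut}
There is a block $b$ for $Q$ such that $\nn_R(f)\lesssim u_Q(f)(1+\nn_R(b))$ for all dyadic $R\subset Q$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the affine copy of a fixed smooth function with $\chi_{2Q}\le\zeta\le\chi_{3Q}$. Choose $P\in\PL$ with $\zeta(f-P)\perp\PL$. Expanding $P$ in a basis of $\PL$ which is orthonormal for $|Q|^{-1}\zeta\,{\rm d}x$, we get $|P|\lesssim\nn_Q(f)$ on $3Q$. So $\zeta(f-P)=Cu_Q(f)b$ for a block $b$. If $R\subsetneq Q$, then $f=Cu_Q(f)b+P$ on $3R\subset2Q$, which gives the estimate. The case $R=Q$ is trivial.
\end{proof}

\subsection{Necessity in Theorem \ref{thm:main}}\label{s42}

Assume \eqref{eq:S}. Conditions (i) and (ii) follow from Section \ref{s34} and Proposition \ref{prop:ind}. Let $q<\infty$.

\emph{Step 1: $q\ge1$.} Let $U$ be a unit cube. If $q<1$, there are non-negative atoms on $U$ with arbitrarily large integral. Indeed, take multiples of indicators of small sets on which $w$ is bounded by a fixed constant. Since $\M a\gtrsim\chi_U\int a$, this contradicts \eqref{eq:S}.

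\emph{Step 2: $q>\beta_{p(\cdot),w}$.} For $q>1$ this was proved in Section \ref{s34}. Let $q=1$. We first show that $p_+<1$. For $0<\delta<1$ define on $[0,1)^n$
\[
g\equiv\delta^{-n}\chi_{[0,\delta)^n}-P_\delta,\qquad h(y)\equiv(\delta+|y|)^{-n},
\]
where $P_\delta\in\PL$ is chosen so that $g\perp\PL$. The polynomials $P_\delta$ are uniformly bounded on $[0,1)^n$. Take $x_0$ and a small $Q$ as in Lemma \ref{lem:blow}. Then $g^Q$ is a bounded multiple of an atom and $h^Q\lesssim\M g^Q+\chi_Q$. Hence $\|h\|_{L^{p(x_0)}}\lesssim1$, uniformly in $\delta$ and $x_0$. Letting $p(x_0)\to p_+$ and then $\delta\to0$, we obtain $p_+<1$.

Take $J$, $t$, $E$, $S$ and $O_i$ as in \eqref{eq:Oi}. By \eqref{eq:R}--\eqref{eq:GE}, we have $\|\chi_E\|\lesssim\|2^{-i}\chi_{O_i}\|$ for each $i$, and $\|G_{E,S}\|\lesssim Jt\|\chi_S\|$. Then \eqref{eq:lower} gives
\[
J\|\chi_E\|^{p_+}\lesssim\|G_{E,S}\|^{p_+}\lesssim(Jt\|\chi_S\|)^{p_+}.
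\]
By Lemma \ref{lem:G}(2), $c(t)\lesssim J^{1-1/p_+}t$. Since $p_+<1$, Lemma \ref{lem:beta}(1) applies.

\emph{Step 3: condition \eqref{eq:A}.} By \eqref{eq:S}, \eqref{eq:MN} and \eqref{eq:dil}, every block $b$ for $Q$ satisfies $\|b^*\|\lesssim\|\chi_Q\|$. We combine this with Lemma \ref{lem:cut}, and we treat the weighted averages by \eqref{eq:weak} and Lemma \ref{lem:beta}(2). The result is
\begin{equation}\label{eq:RH}
\Big\|\sup_{R\subset Q}u_R(f)\chi_R\Big\|\lesssim u_Q(f)\|\chi_Q\|\qquad(Q\in\D).
\end{equation}
Put $y_Q\equiv u_Q(f)\|\chi_Q\|$. Then $y_R\lesssim y_Q$ whenever $R\subset Q$. Let $R\in\D_k(Q)$, and let $Q=R_0\supset\dots\supset R_k=R$ be the chain of dyadic cubes between them. The functions $u_{R_i}(f)\chi_{R_i\setminus R_{i+1}}$, $0\le i<k$, have disjoint supports. By \eqref{eq:dil} their norms are $\gtrsim y_{R_i}\gtrsim y_R$. So \eqref{eq:lower} and \eqref{eq:RH} give $ky_R^{p_+}\lesssim y_Q^{p_+}$.

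Thus $y_R\le y_Q/2$ for one fixed value of $k$, uniformly in $Q$ and $f$. By iteration, there is $\varepsilon>0$ with $y_R\lesssim2^{-k\varepsilon}y_Q$ for all $k$. Apply this to a block $f=b$ for $S$ and to $Q\in\D_0(5S)$. For such $Q$ we have $y_Q\lesssim\|b^*\|+\|\chi_Q\|\lesssim\|\chi_S\|$. This proves \eqref{eq:Ab}.

\subsection{Sufficiency in Theorem \ref{thm:main}}\label{s43}

Assume (i) and (ii). Suppose first that $q=\infty$, or that $w\in A^{\rm loc}_q$ and $q>\beta_{p(\cdot),w}$. Then Propositions \ref{prop:syn}, \ref{prop:dec} and \ref{prop:ind} give the result. In view of Section \ref{s42}, this also proves the last assertion of the theorem.

Now assume that $1\le q<\infty$, $q>\beta_{p(\cdot),w}$ and \eqref{eq:Ab} holds. Then assumption (a) of Proposition \ref{prop:syn} holds. We will find $\eta>0$ such that
\begin{equation}\label{eq:goal}
\|(b^*)^{1+\eta}\|\lesssim\|\chi_S\|\qquad\text{for every block $b$ for $S$.}
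\end{equation}
By Lemma \ref{lem:G}(2) this implies (b), and so it completes the proof. The point is that (a) allows the $A_q$ condition to fail only on very few cubes.

For $R\in\D$ put
\[
[w]_R\equiv\sup_f\frac{m_{3R}(|f|)}{m^{(q)}_{3R,w}(f)}=m_{3R}(w)^{\frac1q}\,m_{3R}(w^{1-q'})^{\frac1{q'}}\in[1,\infty].
\]
For $q=1$ the last factor is $\|w^{-1}\|_{L^\infty(3R)}$. Let $d\equiv\dim\PL$ and $d_0\equiv5^nd$. Fix $k_0\ge1$ with
\[
2^{k_0n}>d_0,\qquad d_0^{1/k_0}\le2^{\varepsilon r/4}.
\]

\begin{lemma}\label{lem:bad}
There is $K_1<\infty$ with the following properties, where a cube $R$ is called bad if $[w]_R>K_1$.
\begin{enumerate}
\item For every $Q\in\D$, at most $d_0$ cubes in $\D_{k_0}(Q)$ are bad.
\item Let $V_Q$ be the sum of $\chi_R$ over all bad $R\subset Q$. Then $m^{(t)}_{Q,w}(V_Q)\le C_t$ for all $Q\in\D$ and $0<t<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that more than $d_0$ cubes in $\D_{k_0}(Q)$ satisfy $[w]_R>K_0$. Sorting their positions modulo $5$, we find $d+1$ of them, $R_0,\dots,R_d$, such that the cubes $5R_i$ are disjoint. Choose bounded $f_i\ge0$ vanishing off $3R_i$ with $m_{3R_i}(f_i)=1$ and $m^{(q)}_{3R_i,w}(f_i)\le1/K_0$. Some combination $f=\sum_ic_if_i$ with $\max_i|c_i|=1$ satisfies $f\perp\PL$. Then $K_0f$ is a block for $Q$.

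Say $|c_0|=1$. Testing $f$ against a smooth function which equals $1$ on $3R_0$ and vanishes off $5R_0\subset3Q$, we get $\nn_Q(f)\ge c(n,N,k_0)>0$. So (a) bounds $K_0$. We may therefore fix $K_0$ such that every $\D_{k_0}(Q)$ has at most $d_0$ cubes with $[w]_R>K_0$. This gives (1) for any $K_1\ge K_0$.

Since $2^{k_0n}>d_0$, there is $Q'\in\D_{k_0}(Q)$ with $[w]_{Q'}\le K_0$. Apply the weak type $(1,1)$ of the Hardy--Littlewood maximal operator to $\chi_{3Q'}w$ and, if $q>1$, to $\chi_{3Q'}w^{1-q'}$. It follows that, for $x$ in a subset of $Q'$ of measure at least $|Q'|/2$, every dyadic $R$ with $x\in R\subset Q'$ satisfies $[w]_R\le C_nK_0\equiv K_1$. Here $C_n\ge1$. Hence, with $c_1=2^{-k_0n-1}$,
\[
|\{V_Q>k_0\}|\le(1-c_1)|Q|\qquad(Q\in\D).
\]
For an integer $j\ge0$, the set $\{V_Q>j\}$ is a disjoint union of cubes $P$ on which $V_Q=j+V_P$. So $|\{V_Q>j+k_0\}|\le(1-c_1)|\{V_Q>j\}|$. As in the John--Nirenberg inequality, $|\{V_Q>j\}|/|Q|$ decays exponentially. Since $w\in A^{\rm loc}_\infty$, so does $w(\{V_Q>j\})/w(Q)$. This gives (2).
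\end{proof}

We now prove \eqref{eq:goal}. Let ${\mathcal R}\equiv\bigcup_{k\ge0}\D_k(5S)$, and put
\[
H\equiv\chi_{5S}+\sup_{R\in{\mathcal R}}m^{(q)}_{3R,w}(b)\chi_R,\qquad V\equiv1+\sum_{Q\in\D_0(5S)}V_Q .
\]
If $R\in{\mathcal R}$ is not bad, then $\nn_R(b)\lesssim\inf_RH$. If $R\in{\mathcal R}$ is bad, let $\pi R$ be the largest $P\in{\mathcal R}$ containing $R$ such that all dyadic cubes from $R$ up to and including $P$ are bad. Every cube $P=\pi R$ satisfies
\[
u_P(b)\lesssim\inf_PH .
\]
Indeed, if $\ell(P)=\ell(S)$, this follows from (a) and doubling. Otherwise the parent $\hat P\in{\mathcal R}$ is not bad, and $u_P(b)\lesssim m^{(q)}_{3\hat P,w}(b)$.

By Lemma \ref{lem:cut} and \eqref{eq:Ab}, applied on these cubes $P$,
\[
b^*\lesssim H+\sup_Pu_P(b)\Theta_P,\qquad
\Theta_P\equiv\sup_{k\ge0}\ \sup_{R\in\D_k(P),\ \pi R=P}2^{-k\varepsilon}\frac{\|\chi_P\|}{\|\chi_R\|}\chi_R .
\]
By Lemma \ref{lem:bad}(1), at most $2^{k_0n}d_0^{k/k_0}\lesssim2^{k\varepsilon r/4}$ cubes $R\in\D_k(P)$ satisfy $\pi R=P$. Choose $\eta>0$ with $C_0^\eta\le2^{\varepsilon/2}$ and $q/(1+\eta)>\beta_{p(\cdot),w}$. By \eqref{eq:AR} and \eqref{eq:dil},
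\[
\|\Theta_P^{1+\eta}\|^r\lesssim\sum_{k\ge0}2^{k\varepsilon r/4}\big(2^{-k\varepsilon}C_0^{k\eta}\|\chi_P\|\big)^r\lesssim\|\chi_P\|^r .
\]
Apply Lemma \ref{lem:G}(1) with $g_P=(u_P(b)\Theta_P)^{1+\eta}$ and $h_P=u_P(b)^{1+\eta}\chi_P$. The cubes $P$ are bad, so $\sum_Ph_P^{p(\cdot)}\lesssim VH^{(1+\eta)p(\cdot)}$. We obtain
\[
\|(b^*)^{1+\eta}\|\lesssim\|V^{1/r}H^{1+\eta}\| .
\]
Take $t$ with $\beta_{p(\cdot),w}<t<q/(1+\eta)$. By \eqref{eq:weak}, $m^{(u)}_{5S,w}(H)\lesssim1$ for every $u<q$. By Lemma \ref{lem:bad}(2) and H\"older's inequality, $m^{(t)}_{5S,w}(V^{1/r}H^{1+\eta})\lesssim1$. Lemma \ref{lem:beta}(2), with $t$ in place of $q$, now gives \eqref{eq:goal}. Theorem \ref{thm:main} is proved.

\begin{remark}\label{rem:single}
Let $w\in L^1(\R^n)$. In \cite{INNS} the expansion may contain an extra term $\lambda_0a_0$ at the cost $|\lambda_0|$, where $\|a_0\|_{L^q(w)}\le w(\R^n)^{1/q}$. As a distribution, $a_0$ is understood to be locally integrable. The necessity proof used only \eqref{eq:S}, so it is unaffected.

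Under (iii) we have $q>p_+$ by Lemma \ref{lem:blow}, and hence $L^q(w)\hookrightarrow L^{p(\cdot)}(w)$. Write $a_0=\sum_U\chi_Ua_0$, with $U$ running over the unit cubes in $\D$. This is an expansion into atoms, and its coefficient function has $L^q(w)$-norm $\|a_0\|_{L^q(w)}$. So the extra term does not change the space.
\end{remark}

\subsection{Proof of Corollary \ref{cor}}

Let $\ell(Q)\le3$, and let $Q^*$ be the concentric cube of sidelength $3$. By doubling, $|\log w(Q)|\le|\log w(Q^*)|+C\log(6/\ell(Q))$. So \eqref{eq:C} and the local log-H\"older condition give $w(Q)^{p_+(Q)-p_-(Q)}\sim1$. Hence $\|\chi_Q\|^{p(x)}\sim w(Q)$ for $x\in Q$. For $f$ vanishing off $Q$ this means that $\rho(f/\|\chi_Q\|)\sim\rho(f)/w(Q)$, and therefore
\begin{equation}\label{eq:sand}
m^{(p_-)}_{Q,w}(f)\lesssim\frac{\|f\|}{\|\chi_Q\|}\lesssim m^{(p_+)}_{Q,w}(f).
\end{equation}
The second inequality and Lemma \ref{lem:blow} give $\beta_{p(\cdot),w}=p_+$.

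Let $t>\max(q_w,p_-)$ and $f=\sum_{Q\in\D_k(3R)}\lambda_Q\chi_Q\ge0$. Since $w\in A^{\rm loc}_t$, we have $\theta_Q\equiv w(Q)/w(3R)\gtrsim2^{-knt}$ and
\[
m_{3R}(f)\lesssim\Big(\sum_Q\lambda_Q^t\theta_Q\Big)^{\frac1t}
\le\Big(\sum_Q\lambda_Q^{p_-}\theta_Q^{p_-/t}\Big)^{\frac1{p_-}}
\lesssim2^{kn(t/p_--1)}m^{(p_-)}_{3R,w}(f).
\]
By \eqref{eq:sand}, $\Gamma_k\lesssim2^{kn(t/p_--1)}$. This proves the bound for $\gamma_{p(\cdot),w}$. The last assertion follows from Theorem \ref{thm:main}.

\section{Examples and relations to other function spaces}\label{s5}

We first compare Theorem \ref{thm:main} with \eqref{eq:old} for three kinds of weights. Then we relate Theorem \ref{thm:X} to maximal inequalities.

\subsection{Case of power weights}

For a constant exponent $p$, duality gives
\[
\Gamma_k=2^{-kn}\sup_{R\in\D}\Big\|\big\{(w(R)/w(Q))^{1/p}\big\}_{Q\in\D_k(3R)}\Big\|_{\ell^{p'}},
\]
where $p'=\infty$ if $p\le1$.

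\begin{example}
Let $w(x)=|x_1|^a$ with $a\ge0$, so that $q_w=1+a$. Up to a constant, the supremum is attained when $R$ touches $\{x_1=0\}$. Then $3R$ has about $2^k$ layers parallel to this hyperplane, each with about $2^{k(n-1)}$ cubes $Q$. On the $i$-th layer from the hyperplane, $w(R)/w(Q)\sim2^{kn}(2^k/i)^a$. Summation gives
\[
\gamma_{p,w}=\frac{n+a}p-n\quad(p\le1),\qquad
\gamma_{p,w}=\Big(\frac{1+a}p-1\Big)_+\quad(p\ge1).
\]
For $n=3$, $a=4$ and $p=2$, the exact condition is $L\ge1$, whereas \eqref{eq:old} requires $L\ge12$.
\end{example}

\subsection{Case of exponential weights}

\begin{example}\label{ex:exp}
Let
\[
w(x)=e^{x_1},\qquad p(x)=3+\frac{\sin\pi x_1}{\log(e+|x|)} .
\]
Then $w\in A_1^{\rm loc}$, and $p(\cdot)$ satisfies both log-H\"older conditions. For large $k$ put
\[
U_k\equiv[2k,2k+1)\times[0,1)^{n-1},\qquad E_k\equiv[2k-\tfrac34,2k-\tfrac14)\times[0,1)^{n-1}.
\]
We have $p\ge3$ on $U_k$ and $p\le3-c/\log k$ on $E_k$ for some $c>0$. Hence
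\[
\frac{\|\chi_{E_k}\|}{\|\chi_{U_k}\|}\gtrsim\exp\Big(\frac{2k}{3-c/\log k}-\frac{2k}3\Big)\to\infty .
\]
But $\chi_{U_k}$ is an atom for all $q$ and $L$, and $\M\chi_{U_k}\gtrsim\chi_{E_k}$. So $h^{p(\cdot),q,L;v}(w)\cong h^{p(\cdot)}(w)$ fails for every choice of the parameters. Here $\gamma_{p(\cdot),w}=\infty$.

Thus \cite[Theorem 1.5]{INNS} needs an extra hypothesis such as \eqref{eq:C}. Its proof relies on the monotonicity of the class $A^{\rm loc}_{p(\cdot)}$ in $p(\cdot)$, stated in \cite[Proposition 2.9]{INNS}. That statement fails here. Indeed, $w\in A^{\rm loc}_2$ and $p(\cdot)\ge2$, but the same sets show that the local Hardy--Littlewood maximal operator $M^{\rm loc}$ is unbounded on $L^{p(\cdot)}(w)$.
\end{example}

\subsection{Atoms below the Muckenhoupt range}

Str\"omberg and Wheeden \cite{StWh} showed that vanishing moments can compensate for polynomial zeros of a weight. The next example is built on that idea.

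\begin{example}\label{ex:below}
Let $n=1$. For $k\in{\mathbb N}$ and $|y|\le50$ put
\[
w(100k+y)\equiv\omega_k(|y|),\qquad\omega_k(t)\equiv\min(1,2^{-k}+2^kt)^2,
\]
and put $w=1$ elsewhere. Both $\omega_k(t)$ and $t^2/\omega_k(t)$ are non-decreasing. This implies that $w\in A^{\rm loc}_u$ for $u>3$. The intervals $\{|x-100k|<2^{-k}\}$ show that $w\notin A^{\rm loc}_3$. So $q_w=3$. We claim that nevertheless
\[
h^{p,2,L;v}(w)\cong h^p(w)\qquad(0<p<1,\ 0<v\le1,\ L\ge[3/p-1]).
\]
By Corollary \ref{cor} and Theorem \ref{thm:main}, only \eqref{eq:A} has to be checked. Let $a$ be an atom on $Q$, and let $\ell(R)\le\ell(Q)$ and $3R\cap Q\ne\emptyset$. Since $p<1$ and $w(R)/w(Q)\lesssim(\ell(R)/\ell(Q))^\delta$, it suffices to prove that $\nn_R(a)\lesssim w(Q)/w(R)$.

If $5R$ contains no point $100k$, then $w$ is comparable to a constant on $3R$. Hence $\nn_R(a)\lesssim(w(Q)/w(R))^{1/2}$, which suffices.

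Otherwise move the point $100k$ to the origin. Put $t=4\ell(R)$ and $I=[-t,t]\supset3R$. Then $w(R)\sim t\omega_k(t)$ and $w(Q)\gtrsim|Q|\omega_k(t)$. Subtracting $\varphi(0)$ from $\varphi\in{\mathcal B}(R)$ on $I$, we get
\[
\nn_R(a)\lesssim\frac1{t^2}\int_I|a(y)|\,|y|\,{\rm d}y+\frac1t\Big|\int_Ia(y)\,{\rm d}y\Big| .
\]
By the Cauchy--Schwarz inequality and the monotonicity of $t^2/\omega_k(t)$, the first term is $\lesssim(w(Q)/w(R))^{1/2}$. For the second term we need $|\int_Ia|\lesssim w(Q)/\omega_k(t)$. If $\ell(Q)<1$, this follows from
\[
\Big|\int_Ia\Big|=\Big|\int_{Q\setminus I}a\Big|\le\Big(\frac{w(Q)|Q|}{\omega_k(t)}\Big)^{\frac12}.
\]
If $\ell(Q)=1$, it follows from $\int_Qw^{-1}\le3$, which gives $\|a\|_{L^1}\lesssim1$. This proves the claim.
\end{example}

\subsection{Ball quasi-Banach function spaces}

Suppose that $f\mapsto(M^{\rm loc}[|f|^\theta])^{1/\theta}$ is bounded on $X$ for some $0<\theta\le1$. With $\Lambda=\sup_Q\lambda_Q\chi_Q$ we have
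\[
(\sA_k\lambda)_R\le2^{-kn}\Big(\sum_{Q\in\D_k(3R)}\lambda_Q^\theta\Big)^{\frac1\theta}\lesssim2^{kn(\frac1\theta-1)}m_{3R}(\Lambda^\theta)^{\frac1\theta}.
\]
On $R$, the average over $3R$ is dominated by a multiple of a fixed iterate of $M^{\rm loc}$. So $\gamma(X)\le n(1/\theta-1)$. By Theorem \ref{thm:X}, $h_X\cong h_X^{\infty,L;v}(1)$ for all $0<v\le1$ and $L\ge[n(1/\theta-1)]$. Thus, for bounded atoms, the vector-valued inequality and the hypothesis on the associate space in \cite{WYY,CT} can both be replaced by a scalar local maximal inequality.

\end{document}
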